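# A short proof of the Hongler–Smirnov formula for the Ising energy density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hongler and Smirnov proved that the energy density of the critical Ising model in a Jordan domain converges, after rescaling, to a multiple of the hyperbolic metric. We give a short proof that uses no discrete regularity theory and no compactness of observables. The eigenvalues of one 4×4 matrix show that any trial function that almost satisfies the boundary condition gives almost the right energy. In axis-parallel polygons the Riemann map supplies such a function, and monotonicity extends the result to Jordan domains.

## 1. Introduction

We consider the Ising model on a square grid at the critical inverse temperature $\beta$, and write
$$x=\sqrt2-1=e^{-2\beta}=\tanh\beta .$$
For a finite subgraph $G$ of the grid, $\mathbb E^{\rm free}_G$ is the expectation for the model on $G$. The expectation $\mathbb E^+_G$ refers to the model on the grid with all spins outside $G$ frozen to $+1$.

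Let $\Omega$ be a Jordan domain. Its hyperbolic metric element is $\ell_\Omega(a)=2\psi_a'(a)$, where $\psi_a$ maps $\Omega$ conformally onto the unit disc with $\psi_a(a)=0$ and $\psi_a'(a)>0$. For each $\delta>0$, let $\Omega_\delta$ be a finite subgraph of a translate of $\delta\mathbb Z^2$. We assume only the following.

**(A)** For every compact $K\subset\Omega$ and every open $U\supset\overline\Omega$, if $\delta$ is small then $\Omega_\delta$ lies in $U$ and contains all grid edges that meet $K$.

**Theorem 1.** *Let $uv$ be an edge of $\Omega_\delta$ with midpoint $a$. As $\delta\to0$, uniformly for $a$ in compact subsets of $\Omega$,*
$$\mathbb E^{+}_{\Omega_\delta}[\sigma_u\sigma_v]=\frac{\sqrt2}{2}+\frac{\ell_\Omega(a)}{2\pi}\,\delta+o(\delta),\qquad
\mathbb E^{\rm free}_{\Omega_\delta}[\sigma_u\sigma_v]=\frac{\sqrt2}{2}-\frac{\ell_\Omega(a)}{2\pi}\,\delta+o(\delta).$$

The discretization used in [HS] and its dual both satisfy (A); see Appendix B. So Theorem 1 contains the main theorem of [HS], including its extension to Jordan domains.

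### Previous proofs

Hongler and Smirnov [HS] express the energy through an s-holomorphic observable and prove that the observable converges. Their proof uses:

- Smirnov's discrete primitive of the square of the observable, with its sub- and superharmonicity;
- the regularity theorem of Chelkak and Smirnov [CS], to extract subsequential limits;
- discrete harmonic measure and Beurling estimates, to identify the boundary condition of the limit.

Hongler [H] extended the result to multipoint correlations. The most streamlined treatment I know is that of Chelkak, Hongler and Izyurov [CHI]. It simplifies the combinatorics and the boundary analysis, and it covers all primary fields in finitely connected domains. It still relies on the primitive of the square, on compactness, and on identifying the limit. See [CIM, M] for extensions of these methods to other lattices.

### What is new

The new contribution is the proof, which uses none of the three ingredients listed above and does not show that any observable converges. It rests on two observations.

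1. An elementary inequality, valid in every discrete domain, bounds the error in the energy by the boundary error of a trial function (Lemma 4).
2. On an axis-parallel polygon the lattice normal equals the true normal. The continuum solution therefore gives a good trial function (Section 5), and by monotonicity such polygons suffice (Section 6).

I do not reprove the more general results of [H, CHI].

Several ingredients are known. The inverse Kac–Ward matrix was identified with the fermionic observable by Lis [L1]; see also [CCK]. The norm of the transition matrix was studied in [KLM, L2]. Inequality (7) below appears in other notation in [HS], where it is derived from the primitive of the square and used for compactness. Lemma 3 is a version of the full-plane observable of [HS], built there from Kenyon's coupling function. Monotonicity is used in [HS] to pass from smooth domains to Jordan domains.

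### Classical facts used

Besides the high- and low-temperature expansions and basic conformal mapping, we use the Kac–Ward formula (reproved in Appendix A) and four textbook results.

- **Griffiths' inequality** [FV, Ch. 3]. $\mathbb E^{\rm free}_G[\sigma_u\sigma_v]$ is nondecreasing in $G$, and $\mathbb E^+_G[\sigma_u\sigma_v]$ is nonincreasing in $G$.
- **The potential kernel** [LL, §4.4]. Let $\Delta h(z)=\sum_{w\sim z}(h(w)-h(z))$. There is a real function $h$ on $\mathbb Z^2$ with $\Delta h=\mathbf 1_{\{0\}}$, $h(0)=0$, $h(\pm1)=h(\pm i)=\frac14$, and
$$h(z)=\tfrac1{2\pi}\log|z|+\text{const}+O(|z|^{-2}).$$
- **Walsh's theorem** (a special case of [R, Thm. 20.5]). A function holomorphic in a Jordan domain and continuous on its closure is a uniform limit of polynomials there.
- **Carathéodory's kernel theorem** [P, Thm. 1.8]. Let $D_n$ be bounded simply connected domains. Suppose that each compact subset of $\Omega$ lies in $D_n$ for large $n$, and that each point of $\partial\Omega$ is a limit of points $z_n\notin D_n$. Then $\ell_{D_n}(a)\to\ell_\Omega(a)$ for $a\in\Omega$.

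## 2. The energy and the Kac–Ward matrix

We work on the grid $\mathbb L=\mathbb Z^2+\frac12\subset\mathbb C$. A directed edge $e$ has a midpoint $z_e$, a direction $d_e\in\{\pm1,\pm i\}$ and a reversal $\bar e$. Let $e_0$ be the edge from $-\frac12$ to $\frac12$. Let $\rho$ be the indicator function of $\{e_0,\bar e_0\}$. For a function $u$ on directed edges, put
$$[u]=u(e_0)+u(\bar e_0).$$

Let $\Lambda$ be a finite induced subgraph of $\mathbb L$ containing $e_0$. Choose an edge set $\omega\subset\Lambda$ with all degrees even, with probability proportional to $x^{|\omega|}$, and define
$$\kappa_\Lambda=2\,\mathbb P[e_0\notin\omega].$$
The high-temperature expansion and the bijection $\omega\mapsto\omega\triangle\{e_0\}$ give
$$\mathbb E^{\rm free}_\Lambda[\sigma_{-1/2}\,\sigma_{1/2}]=x\,\mathbb P[e_0\notin\omega]+x^{-1}\,\mathbb P[e_0\in\omega]=1+\sqrt2-\kappa_\Lambda. \tag{1}$$
Suppose that all bounded faces of $\Lambda$ are unit squares, and let $\Lambda^*$ be the graph of their centres. Then $\omega$ has the law of the set of domain walls of the $+$ model on $\Lambda^*$, so
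$$\mathbb E^{+}_{\Lambda^*}[\sigma_{-i/2}\,\sigma_{i/2}]=\kappa_\Lambda-1. \tag{2}$$

The Kac–Ward transition matrix $T$ is indexed by directed edges. If $f\ne\bar e$ starts where $e$ ends, then
$$T(e,f)=x\exp(i\theta/2),$$
where $\theta\in\{0,\pm\frac\pi2\}$ is the turning angle from $e$ to $f$. All other entries are zero. From the definition,
$$\overline{T(e,f)}=T(\bar f,\bar e)=d_e\,T(e,f)\,\overline{d_f}. \tag{3}$$
In particular, $T$ commutes with the involution $u^*(e)=\overline{d_e\,u(e)}$.

Let $T_\Lambda$ be the restriction of $T$ to the directed edges of $\Lambda$. Give the edges weights $x_e=x_{\bar e}$, and replace $x$ by $x_e$ in row $e$. The **Kac–Ward formula** [KW] states that
$$\det(I-T_\Lambda)=\Big(\sum_{\omega\subset\Lambda\text{ even}}\ \prod_{e\in\omega}x_e\Big)^2. \tag{4}$$
In particular, $I-T_\Lambda$ is invertible when all weights equal $x$.

**Lemma 2.** *If $F=(I-T_\Lambda)^{-1}\rho$, then $[F]=\kappa_\Lambda$.*

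*Proof.* Let $R=(I-T_\Lambda)^{-1}$, so that $T_\Lambda R=R-I$. Give $e_0$ the weight $tx$ and take the logarithmic derivative of (4) at $t=1$:
$$2-R(e_0,e_0)-R(\bar e_0,\bar e_0)=2\,\mathbb P[e_0\in\omega]=2-\kappa_\Lambda .$$
The symmetries (3) pass to $R$. For $f=\bar e$ they give $R(e,\bar e)=-R(e,\bar e)$, so $R(e,\bar e)=0$. Hence $[F]=R(e_0,e_0)+R(\bar e_0,\bar e_0)=\kappa_\Lambda$. ∎

We now diagonalize $T$ at a vertex $v$. Write $u^{\rm in}(d)$ and $u^{\rm out}(d)$ for the values of $u$ on the edges of direction $d$ that end and start at $v$, respectively. Then $(Tu)^{\rm in}=Mu^{\rm out}$, where
$$M\varphi(d)=x\big(\varphi(d)+e^{i\pi/4}\varphi(id)+e^{-i\pi/4}\varphi(-id)\big).$$
The characters $d\mapsto d^{\,j}$, $j\in\mathbb Z/4$, are orthogonal eigenvectors of $M$. Their eigenvalues are $\lambda_j=x\big(1+2\cos(\frac\pi4+\frac{j\pi}2)\big)$, that is,
$$\lambda_0=\lambda_{-1}=1,\qquad \lambda_1=\lambda_2=-x^2. \tag{5}$$
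Thus $M$ is a contraction for the Euclidean norm.

## 3. A fundamental solution

**Lemma 3.** *There is a function $g$ on the directed edges of $\mathbb L$ such that*
$$(I-T)g=\rho,\qquad [g]=1+\frac{\sqrt2}2,\qquad g(e)=-\overline{\Big(\frac{d_e}{2\pi z_e}\Big)}+O(|z_e|^{-2}).$$

*Proof.* We look for $g(e)=p(z_e)+\overline{d_e}\,q(z_e)$, where $p$ and $q$ are functions of the midpoint. We also regard $\rho$ as a function of the midpoint, namely the indicator of $0$. For a function $f$ of midpoints and a vertex $v$, put
$$f_j(v)=\sum_d d^{-j}f(v+d/2),\qquad j\in\mathbb Z/4 .$$
Then
$$\sum_d d^{-j}g^{\rm out}(d)=p_j+q_{j+1},\qquad \sum_d d^{-j}g^{\rm in}(d)=(-1)^j(p_j-q_{j+1}).$$
So $(I-T)g=\rho$ means that $p_j-q_{j+1}-(-1)^j\lambda_j(p_j+q_{j+1})=\rho_j$ for all $j$. By (5), together with $1-x^2=2x$ and $1+x^2=2\sqrt2\,x$, these four equations are
$$2p_{-1}=\rho_{-1},\quad -2q_1=\rho_0,\quad 2x(p_1-\sqrt2\,q_2)=\rho_1,\quad 2x(\sqrt2\,p_2-q_{-1})=\rho_2. \tag{6}$$

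Define
$$D_1f(z)=f(z+\tfrac12)-f(z-\tfrac12),\qquad A_1f(z)=f(z+\tfrac12)+f(z-\tfrac12),$$
and define $D_2,A_2$ in the same way with $\frac i2$ in place of $\frac12$. These operators commute, $A_k^2=D_k^2+4$, and $\Delta=D_1^2+D_2^2$. At the vertices,
$$f_{\pm1}=(D_1\mp iD_2)f,\qquad f_2=(A_1-A_2)f,\qquad \rho_{\pm1}=D_1\rho,\qquad\rho_0=\rho_2=A_1\rho .$$

The midpoints of horizontal edges form $\mathbb Z^2$, where $\rho=\Delta h$. Set
$$\begin{aligned}
p&=\tfrac12\rho+\tfrac1{\sqrt2}D_2^2h, & q&=-\tfrac12(A_1D_1+iA_2D_2)h &&\text{on horizontal edges},\\
p&=\tfrac i{\sqrt2}D_1D_2h, & q&=-\tfrac12(A_2D_1+iA_1D_2)h &&\text{on vertical edges}.
\end{aligned}$$
At a vertex, $D_1$ and $A_1$ read the first line, while $D_2$ and $A_2$ read the second. With $m=D_1D_2^2h$ and $n=(A_1D_2-iA_2D_1)D_2h$, substitution gives
$$\begin{aligned}
p_{-1}&=\tfrac12D_1\rho, & p_1&=\tfrac12D_1\rho+\sqrt2\,m, & p_2&=\tfrac12A_1\rho+\tfrac1{\sqrt2}\,n,\\
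q_1&=-\tfrac12A_1\rho, & q_2&=-\tfrac12D_1\rho+m, & q_{-1}&=-\tfrac12A_1\rho+n .
\end{aligned}$$
Since $x(1+\sqrt2)=1$, the equations (6) hold.

Next, $[g]=2p(0)=1+\sqrt2\,D_2^2h(0)=1+\frac{\sqrt2}2$. Finally, the expansion of $h$ gives $p(z)=O(|z|^{-2})$ and
$$q(z)=-(\partial_1+i\partial_2)\frac{\log|z|}{2\pi}+O(|z|^{-2})=-\frac1{2\pi\bar z}+O(|z|^{-2}).\qquad∎$$

## 4. The error made by a trial function

An *exit* of $\Lambda$ is a directed edge from a vertex of $\Lambda$ to a vertex outside $\Lambda$. Put
$$\|u\|_{\rm out}^2=\sum_{b\text{ exit}}|u(b)|^2,\qquad \|u\|_{\rm in}^2=\sum_{b\text{ exit}}|u(\bar b)|^2 .$$
Let $E$ be the set of directed edges that end in $\Lambda$. It consists of the directed edges of $\Lambda$ and the reversed exits.

**Lemma 4.** *If $(I-T)\Phi=\rho$ on $E$, then*
$$\big|\kappa_\Lambda-[\Phi]\big|\le\big(\|g\|_{\rm in}+\|g\|_{\rm out}\big)\,\|\Phi\|_{\rm out}.$$

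*Proof.* Extend the function $F$ of Lemma 2 by zero to the exits, and then by $F=TF$ to the reversed exits. This makes sense because, for $e\in E$, the value $TF(e)$ involves only edges that start in $\Lambda$. Now $(I-T)F=\rho$ on $E$. So $w=\Phi-F$ satisfies $w=Tw$ on $E$, and $w=\Phi$ on the exits.

Since $M$ is a contraction, $\sum_d|w^{\rm in}(d)|^2\le\sum_d|w^{\rm out}(d)|^2$ at each vertex of $\Lambda$. Sum over the vertices. The edges of $\Lambda$ cancel, leaving
$$\|w\|_{\rm in}\le\|w\|_{\rm out}=\|\Phi\|_{\rm out}. \tag{7}$$

By (3), the matrix $\big(T(e,\bar f)\big)_{e,f\in E}$ is Hermitian. Therefore
$$\sum_{e\in E}\overline{g(\bar e)}\;Tw(e)=\sum_{e\in E}\overline{Tg(e)}\;w(\bar e).$$
Substitute $Tw=w$ and $Tg=g-\rho$. The edges of $\Lambda$ cancel again, leaving
$$[w]=\sum_{b\text{ exit}}\Big(\overline{g(\bar b)}\,w(b)-\overline{g(b)}\,w(\bar b)\Big).$$
By Lemma 2, $[w]=[\Phi]-\kappa_\Lambda$. The Cauchy–Schwarz inequality and (7) finish the proof. ∎

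## 5. Axis-parallel polygons

By a *polygon* we mean a Jordan domain bounded by finitely many horizontal and vertical segments. For a polygon $P\ni0$, let $\Lambda_\delta(P)$ be the subgraph of $\mathbb L$ induced by the vertices in $\delta^{-1}P$.

For small $\delta$, the edges of this graph lie in $\delta^{-1}P$, so its bounded faces are unit squares. After scaling by $\delta$, all but $O(1)$ of its exits meet the sides of $P$ at points spaced $\delta$ apart, and their direction is exactly the outward unit normal $\nu$. The exceptions lie within $O(\delta)$ of the corners.

**Proposition 5.** *As $\delta\to0$,*
$$\kappa_{\Lambda_\delta(P)}=1+\frac{\sqrt2}2+\frac{\ell_P(0)}{2\pi}\,\delta+o(\delta).$$

*Proof.* **Step 1: the continuum solution.** Let $\psi$ map $P$ conformally onto the unit disc with $\psi(0)=0$ and $\psi'(0)>0$. Put
$$S(z)=\frac1{2\pi}\sqrt{\psi'(0)\psi'(z)},\qquad L(z)=\frac{S(z)}{\psi(z)},$$
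choosing the root with $S(0)>0$. These are the Szegő and Garabedian kernels [B]. The functions $S$ and $L-\frac1{2\pi z}$ are holomorphic in $P$, and $2S(0)=\ell_P(0)/2\pi$.

By Schwarz reflection, $\psi$ extends conformally across the open sides of $P$. It sends outward normals to outward normals, so $\nu\psi'=|\psi'|\psi$ there. Hence
$$\nu L=S\,\frac{|\psi'|}{\psi'}=\overline S\qquad\text{on the sides of }P. \tag{8}$$
Near a corner $c$ of interior angle $\alpha\in\{\frac\pi2,\frac{3\pi}2\}$, reflection shows that $\psi$ is a holomorphic function of $(z-c)^{\pi/\alpha}$. So $S$ and $L$ are $O(|z-c|^{-1/6})$ near $c$, and both belong to $L^2(\partial P)$.

**Step 2: rational approximation.** Let $\mathcal R$ be the set of finite sums $\sum_k c_k/(z-w_k)$ with all $w_k\notin\overline P$. Fix $\varepsilon>0$. We claim that there are $s,r\in\mathcal R$ with
$$|s(0)-S(0)|<\varepsilon,\qquad \Big\|\,s-\overline{\nu\big(\tfrac1{2\pi z}+r\big)}\,\Big\|_{L^2(\partial P)}<\varepsilon. \tag{9}$$
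By (8), it suffices to approximate each of $f=S$ and $f=L-\frac1{2\pi z}$ by elements of $\mathcal R$, simultaneously in $L^2(\partial P)$ and at $0$.

For each corner $c$, let $c_t$ be the point at distance $t$ from $c$ on the bisector pointing out of $P$. For small $t$ we have $\operatorname{dist}(c_t,\overline P)\ge t/2$, and hence $|z-c|\le3|z-c_t|$ on $\overline P$. The function
$$f(z)\prod_c\frac{z-c}{z-c_t}$$
is holomorphic in $P$ and continuous on $\overline P$. As $t\to0$ it tends to $f$ at $0$, and also in $L^2(\partial P)$ by dominated convergence. By Walsh's theorem it is a uniform limit of polynomials on $\overline P$. Each polynomial is in turn a uniform limit on $\overline P$ of elements of $\mathcal R$, namely Riemann sums of its Cauchy integral over a large circle. This proves (9).

**Step 3: the trial function.** By Lemma 3, $g^*(e)=-\frac1{2\pi z_e}+O(|z_e|^{-2})$, and $Tg^*=g^*$ except at $e_0$ and $\bar e_0$. For $f=\sum_k c_k/(z-w_k)\in\mathcal R$, define
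$$f_\delta=-2\pi\sum_k c_k\,\tau_k g^*,$$
where $\tau_k$ is the translation moving $0$ to a point of $\mathbb Z^2$ nearest to $w_k/\delta$. The poles $w_k$ lie at positive distance from $\overline P$. So for small $\delta$, uniformly over the edges with an endpoint in $\Lambda_\delta(P)$,
$$Tf_\delta(e)=f_\delta(e)=\delta f(\delta z_e)+O(\delta^2).$$

Consequently Lemma 4 applies to
$$\Phi=g+s_\delta-(r_\delta)^* .$$
Since $e_0$ and $\bar e_0$ have opposite directions, $[(r_\delta)^*]=O(\delta^2)$. Thus
$$[\Phi]=1+\tfrac{\sqrt2}2+2\delta\,s(0)+O(\delta^2).$$
On an exit $b$, with $\zeta=\delta z_b$,
$$\Phi(b)=\delta\Big(s(\zeta)-\overline{d_b\big(\tfrac1{2\pi\zeta}+r(\zeta)\big)}\Big)+O(\delta^2).$$
We have $d_b=\nu$ for all but $O(1)$ exits. So $\delta^{-1}\|\Phi\|_{\rm out}^2$ is, up to $o(1)$, a Riemann sum for the square of the norm in (9). Hence $\|\Phi\|_{\rm out}\le\varepsilon\sqrt\delta$ for small $\delta$.

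There are $O(1/\delta)$ exits, and $g=O(\delta)$ on them and on their reversals. So $\|g\|_{\rm in}+\|g\|_{\rm out}\le C\sqrt\delta$, where $C$ depends only on $P$. Lemma 4 now gives
$$\limsup_{\delta\to0}\Big|\frac{\kappa_{\Lambda_\delta(P)}-1-\sqrt2/2}{\delta}-2S(0)\Big|\le(C+2)\,\varepsilon .$$
Since $\varepsilon$ is arbitrary, the proposition follows. ∎

## 6. Proof of Theorem 1

Since $\ell_\Omega$ is continuous, it suffices to treat a sequence $\delta\to0$ along which the edges are parallel and their midpoints $a_\delta$ converge to a point of $\Omega$. We may take this point to be $0$. Translating $\Omega_\delta$ by $-a_\delta$ preserves (A), so we may assume $a_\delta=0$. After a quarter turn if necessary, the edge is horizontal in the free case and vertical in the $+$ case. The grid is then $\delta\mathbb L$ or its dual, respectively.

Exhaust each of the two components of the complement of $\partial\Omega$ in the sphere by domains bounded by simple axis-parallel polygonal curves. The kernel theorem then gives polygons $P,Q$ with
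$$0\in P,\qquad\overline P\subset\Omega,\qquad\overline\Omega\subset Q,$$
such that $\ell_P(0)$ and $\ell_Q(0)$ are as close to $\ell_\Omega(0)$ as we wish. For $Q$ this uses the fact that every point of a Jordan curve is a limit of exterior points.

By (A), for small $\delta$,
$$\begin{aligned}
\delta\Lambda_\delta(P)&\subset\Omega_\delta\subset\delta\Lambda_\delta(Q)&&\text{in the free case},\\
\delta\Lambda_\delta(P)^*&\subset\Omega_\delta\subset\delta\Lambda_\delta(Q)^*&&\text{in the $+$ case}.
\end{aligned}$$
Let $X_\delta=\frac{\sqrt2}2-\mathbb E^{\rm free}_{\Omega_\delta}[\sigma_u\sigma_v]$ in the first case and $X_\delta=\mathbb E^{+}_{\Omega_\delta}[\sigma_u\sigma_v]-\frac{\sqrt2}2$ in the second. In both cases Griffiths' inequality, (1), (2) and Proposition 5 give
$$\frac{\ell_Q(0)}{2\pi}\le\liminf_{\delta\to0}\frac{X_\delta}\delta\le\limsup_{\delta\to0}\frac{X_\delta}\delta\le\frac{\ell_P(0)}{2\pi}.$$
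Letting $P$ and $Q$ approach $\Omega$ proves the theorem. ∎

## Appendix A. The Kac–Ward formula

For completeness we prove (4), following Aizenman and Warzel [AW]. Treat the $x_e$ as formal variables and set
$$W=\sqrt{\det(I-T_\Lambda)}=\exp\Big(-\sum_{n\ge1}\frac{\operatorname{tr}T_\Lambda^n}{2n}\Big).$$
The weight of a walk is the product of the entries of $T_\Lambda$ along it.

Fix an edge $e$. Taking the Schur complement onto $\{e,\bar e\}$ gives
$$W^2=W^2\big|_{x_e=0}\cdot\det(I_2-x_eB).$$
Here $x_eB(f,f')$ is the total weight of the walks from $f$ to $f'$ that avoid $e$ and $\bar e$ in between, and $B$ does not involve $x_e$.

Reversing a walk conjugates its phase. Walks from $e$ to $e$ have phase $\pm1$, and their reversals are the walks from $\bar e$ to $\bar e$. So the diagonal entries of $B$ agree. Walks from $e$ to $\bar e$ have phase $\pm i$ and are permuted by reversal, so their weights cancel; the same holds from $\bar e$ to $e$. Thus $B$ is a scalar matrix, and $W$ is affine in $x_e$.

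We may therefore compute $W$ modulo all the squares $x_e^2$. Only loops that repeat no undirected edge survive, and each such unoriented loop $\gamma$ of length $n$ occurs $2n$ times in $\operatorname{tr}T_\Lambda^n$. By Whitney's formula [W], a loop with total turning angle $\Theta$ and $N(\gamma)$ transversal self-crossings satisfies $\exp(i\Theta/2)=-(-1)^{N(\gamma)}$. Hence
$$W\equiv\prod_\gamma\Big(1+(-1)^{N(\gamma)}\prod_{e\in\gamma}x_e\Big).$$

Two edge-disjoint loops cross an even number of times. So the coefficient of an even subgraph $\omega$ is the sum, over its decompositions into loops, of $(-1)^{\text{total number of crossings}}$. A decomposition is a choice of one of three pairings at each vertex of degree four, and exactly one of the three is a crossing. Each such vertex therefore contributes the factor $1+1-1=1$. This proves (4).

## Appendix B. The discretization of [HS] satisfies (A)

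In [HS], $\Omega_\delta$ is the largest connected induced subgraph of $\delta\mathbb Z^2$ contained in $\Omega$. Property (A) is implicit there, and we check it only to match the two statements. It then follows at once for the graph of bounded faces of $\Omega_\delta$, and for $\Omega_\delta$ with its boundary vertices removed.

Let $\psi$ map $\Omega$ conformally onto the unit disc, and let $K_t=\{|\psi|\le t\}$. For small $\delta$, maximality has two consequences. First, $\Omega_\delta$ has at least $c\delta^{-2}$ vertices, where $c=c(\Omega)>0$. Second, it either contains all edges meeting $K_t$ or stays at distance at least $2\delta$ from $K_t$. We must exclude the latter when $t$ is close to $1$. If $\partial\Omega$ has zero area, for example if it is $C^1$, counting vertices does this.

In general, suppose that $\Omega_\delta$ stays $2\delta$ away from $K_t$. Follow a ray $\arg\psi=\text{const}$ outwards until it first touches $\partial\Omega$ or a closed grid square with a vertex in $\Omega_\delta$. In the latter case, continue along the perimeter of that square to a vertex $w\notin\Omega_\delta$ adjacent to $\Omega_\delta$. Since $w$ cannot be added to $\Omega_\delta$, some edge from $w$ to $\Omega_\delta$ is not contained in $\Omega$; follow that edge.

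In either case we reach $\partial\Omega$ without touching $\Omega_\delta$, after a detour from the ray of length at most $5\delta$. The map $\psi$ extends to a homeomorphism of the closures. So, for $t$ close to $1$ and $\delta$ small, finitely many such paths cut $\Omega\setminus K_t$ into pieces of arbitrarily small diameter. The connected graph $\Omega_\delta$ lies in one piece, which contradicts its having $c\delta^{-2}$ vertices.
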